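\documentclass[reqno,11pt]{amsart}
\usepackage{esint,amsmath,amssymb}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Holes meeting the boundary]{Uniform regularity for degenerate elliptic equations when the holes meet the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted Lipschitz and $W^{1,p}$ estimates, uniform in the period, for degenerate elliptic equations in periodically perforated domains, with no condition on the position of the holes relative to the outer boundary. The Lipschitz estimate is a pointwise bound by a Riesz potential, and the $W^{1,p}$ estimate holds in Lipschitz domains for the sharp range of $p$. We also show that the order of vanishing of the weight cannot be lowered.
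\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem for the operators
\[
\cL_\e=-\dv(\phi_\e^2A_\e\nabla),\qquad \phi_\e(x)=\phi(x/\e),\quad A_\e(x)=A(x/\e),\quad 0<\e<1,
\]
in a perforated domain $\Omega_\e$, where the periodic weight $\phi$ vanishes on the holes. These operators appear when the periodic ground state is factored out of the Dirichlet eigenfunctions of $-\dv(A_\e\nabla)$ in $\Omega_\e$; see \cite{V,OSY}.

Let $d\ge2$ and $Y=(-1/2,1/2)^d$. Let $\omega\subsetneq\R^d$ be a connected, $\Z^d$-periodic open set with Lipschitz boundary. The holes $\R^d\setminus\omega$ need not be smooth or isolated. For a bounded Lipschitz domain $\Omega$, put
\[
\Omega_\e=\Omega\cap\e\omega,\qquad \delta(y)=\dist(y,\R^d\setminus\omega),\qquad\delta_\e(x)=\delta(x/\e).
\]
Nothing is assumed about the way $\partial\Omega$ meets the holes. In particular, $\Omega_\e$ may have cusps and may be disconnected.

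The real matrix $A$ is periodic, uniformly elliptic and of class $C^\alpha$ for some $\alpha\in(0,1)$. It need not be symmetric. The weight $\phi$ is periodic, vanishes outside $\omega$, and satisfies
\begin{equation}\label{phi}
\phi\approx\delta^\beta\quad\text{and}\quad|\nabla\phi|\le C\delta^{\beta-1}\quad\text{in }\omega,\qquad\text{for some }\beta\ge1.
\end{equation}
The ground state for smooth holes has $\beta=1$. Weak solutions and test functions are taken in $V_\e$, the closure of $C_c^\infty(\Omega)$ for the norm $\|\phi_\e u\|_2+\|\phi_\e\nabla u\|_2$.

Given a nondecreasing function $\Theta:(0,\infty)\to[0,1]$, we say that $\Omega$ has \emph{exterior modulus} $\Theta$ if for each $z\in\partial\Omega$ there is a unit vector $n_z$ such that
\[
(x-z)\cdot n_z\le|x-z|\,\Theta(|x-z|)\quad\text{for all }x\in\Omega .
\]
One may take $\Theta=0$ for convex domains, $\Theta(t)\le Ct^{\alpha}$ for $C^{1,\alpha}$ domains, and $\Theta(0+)=0$ for $C^1$ domains.

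Our main results are as follows. The constants may depend on $\omega,\phi,A,\Omega$ and $p$, but not on $\e$.

\begin{theorem}\label{T1}
Suppose that $\Omega$ has an exterior modulus with $\int_0^1\Theta(t)\,dt/t<\infty$, for example that $\Omega$ is $C^{1,\alpha}$ or convex. Let $f\in L^2(\Omega_\e)$ and let $u_\e\in V_\e$ solve $\cL_\e u_\e=\phi_\e f$. Then for a.e.\ $x\in\Omega_\e$,
\begin{equation}\label{pot}
\phi_\e(x)\left\{|\nabla u_\e(x)|+\frac{|u_\e(x)|}{\dist(x,\partial\Omega)}\right\}\le C\int_{\Omega_\e}\frac{|f(y)|}{|x-y|^{d-1}}\,dy .
\end{equation}
In particular:
\begin{itemize}
\item[(i)] $\|\phi_\e\nabla u_\e\|_\infty\le C\|f\|_{L^{d,1}}\le C_p\|f\|_p$ for $p>d$, where $L^{d,1}$ is the Lorentz space;
\item[(ii)] $\|\phi_\e\nabla u_\e\|_{p^*}\le C_p\|f\|_p$ for $1<p<d$ and $\frac1{p^*}=\frac1p-\frac1d$, and the weak-type estimate holds for $p=1$.
\end{itemize}
\end{theorem}

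\begin{theorem}\label{T2}
For every bounded Lipschitz domain $\Omega$ there is $q_0>3$, with $q_0>4$ if $d=2$, such that the following holds for $q_0'<p<q_0$ and all $\e\in(0,1)$. If $f,F\in L^2\cap L^p$ and $u_\e\in V_\e$ solves
\[
\cL_\e u_\e=\dv(\phi_\e f)+\phi_\e\delta_\e^{-1}F\quad\text{in }\Omega_\e,
\]
then
\begin{equation}\label{W1p}
\|\phi_\e\nabla u_\e\|_p\le C_p\{\|f\|_p+\|F\|_p\}.
\end{equation}
If $\Omega$ has an exterior modulus with $\Theta(0+)=0$, for example if $\Omega$ is $C^1$ or convex, then \eqref{W1p} holds for all $1<p<\infty$.
\end{theorem}

When $\beta=1$ we have $\phi_\e\delta_\e^{-1}\approx1$, so this factor may be dropped.

The closest earlier work is that of Shen and Zhuge \cite{SZ}. They proved the $L^p$ bound in (i) for $C^{1,\alpha}$ domains, and the strong-type bound in (ii) and \eqref{W1p} for $C^1$ or convex domains. They take $\beta=1$, smooth isolated holes and symmetric $A$, with $\phi\in C^{1,\alpha}$ and $\dv(A\nabla\phi)\in L^{p_0}$ for some $p_0>d$. They also rely on the separation condition
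\begin{equation}\label{H}
\dist(\partial\Omega,\e\,\partial\omega)\ge c_0\e,
\end{equation}
which they describe as essential for uniform regularity near $\partial\Omega$. For a fixed $C^1$ domain, \eqref{H} fails for all small $\e$ (Remark \ref{RH}). Their later paper \cite{SZ2}, on eigenvalues and holes of small volume, requires each hole either to stay away from $\partial\Omega$ or to be cut by it in a uniformly Lipschitz way. For equations without a weight, Wang, Xu and Zhao \cite{WXZ} allow arbitrary intersections and obtain boundary estimates above the scale $\e$.

Theorems \ref{T1} and \ref{T2} contain the two main theorems of \cite{SZ} and show that \eqref{H} is not needed. Even under \eqref{H}, they add the pointwise bound, the Lipschitz estimate in convex domains, and the $W^{1,p}$ estimate in Lipschitz domains. They are sharp in three respects. Both theorems fail for every $\beta\in(0,1)$ (Theorem \ref{counter}). For $\beta=1$, the weight $\phi_\e$ in (i) cannot be replaced by $\phi_\e^s$ with $s<1$ (Theorem \ref{counter} again). Finally, the numbers $3$ and $4$ cannot be increased (Remark \ref{range}). As a by-product, we obtain the convergence rate asked for in \cite[Remark 4.8]{SZ} and an $O(\e)$ estimate for the eigenvalues, again with no condition on the position of the holes.

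Without \eqref{H}, the local estimate on which \cite{SZ} is based is false. Suppose that locally $\e=1$, $\omega=\{x_d>0\}$, $\phi=x_d$, $A=I$ and $\Omega=\{x_d>t\}$. The solution $u=1-t/x_d$ has $\|\phi\nabla u\|_q\approx t^{1/q}$ on the unit ball for $1<q\le\infty$. So no reverse H\"older inequality for $\phi\nabla u$ survives as $t\to0$. We show that the whole left side of \eqref{pot} does satisfy one, and that its $L^2$ norm is controlled by the energy through a Hardy inequality.

The proof treats three ranges of scales around a point of $\partial\Omega$. Below the distance to the holes we freeze the coefficients, and above $\e$ we homogenize. In both ranges a single barrier argument bounds the solution by the Green function of a constant coefficient operator. In the remaining range the solution may not decay at all, but the weight decays at least linearly because $\beta\ge1$. The summation of errors over scales follows a principle of \cite{AL,AS}. For comparison arguments and harmonic measure in uniformly elliptic homogenization, see \cite{KS,SZ3}.

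Section 2 contains the weighted inequalities. Section 3 treats small scales and gives the counterexample. Section 4 is devoted to homogenization. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6. The facts we need about constant coefficients are collected in the Appendix.

\begin{remark}\label{RH}
Let $\Omega$ be $C^1$. Choose a unit vector $n$ that is not a multiple of an integer vector, and let $z\in\partial\Omega$ maximize $x\cdot n$. The hyperplane $n^\perp$ is dense modulo $\Z^d$. Hence, for each $t>0$, all discs parallel to $n^\perp$ of a sufficiently large radius are $t$-dense modulo $\Z^d$. As $\e\to0$, a connected piece of $\e^{-1}\partial\Omega$ around $\e^{-1}z$ is within Hausdorff distance $o(1)$ of such a disc. For small $t$ and $\e$ it meets both $\omega$ and its complement, and therefore meets $\partial\omega$.
\end{remark}

\section{Weighted Hardy and Sobolev inequalities}

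Unless $\e$ appears as a subscript, we work in the variable $x/\e$. Put
\[
D=\e^{-1}\Omega,\quad\rho(x)=\dist(x,\R^d\setminus D),\quad d\mu=\phi^2dx,\quad\cB(u,\psi)=\int\phi^2A\nabla u\cdot\nabla\psi .
\]
The letter $O$ denotes $D$, a ball, or the intersection of $D$ with a ball. Constants do not depend on $O$. Let $\cW(O)$ be the space of $u\in H^1_{\rm loc}(O\cap\omega)$ with $\phi u,\phi\nabla u\in L^2(O)$. Let $V(O)$ be the closure of $C_c^\infty(O)$ in $\cW(O)$, its elements being extended by zero. Expressions containing a factor $\phi$ are set to zero outside $\omega$. Suprema and pointwise inequalities involving $u$ are understood a.e.\ in $\omega$.

For $x\in\omega$ and $r>0$, let $m(x,r)=\min\{1,\delta(x)+r\}^\beta$. Then
\begin{equation}\label{vol}
\sup_{B_r(x)}\phi\approx\Big(\fint_{B_r(x)}\phi^2\Big)^{1/2}\approx m(x,r),\qquad\int_{B_r(x)\cap\omega}\Big(\frac{m(x,r)}{\phi}\Big)^{\frac1{2\beta}}\le Cr^d .
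\end{equation}
Indeed, since $\omega$ is Lipschitz and periodic, $\delta\approx\min\{1,\delta(x)+r\}$ on a fixed proportion of $B_r(x)$, and $|B_r(x)\cap\{0<\delta<t\}|\le Cr^dt/\min\{1,r\}$. The assumption $\beta\ge1$ gives
\begin{equation}\label{key}
\frac{\phi(y)}{\min\{\delta(y),r\}}\le C\,\frac{m(x,r)}r\qquad\text{for }y\in B_r(x)\cap\omega,\ 0<r\le1 .
\end{equation}

We start with a local Hardy--Poincar\'e inequality of the type in \cite{BS} and \cite[Lemma 2.2]{SZ}.

\begin{lemma}\label{HP}
Let $1\le p<\infty$ and $R\ge1$. There are $C,\lambda\ge1$ such that for $x\in\omega$, $0<r\le R$ and $u\in W^{1,1}_{\rm loc}(B_{\lambda r}(x)\cap\omega)$,
\[
\inf_{c\in\R}\Big\|\frac{\phi\,(u-c)}{\min\{\delta,r\}}\Big\|_{L^p(B_r(x))}\le C\|\phi\nabla u\|_{L^p(B_{\lambda r}(x))}.
\]
\end{lemma}

\begin{proof}
If $r\le\delta(x)/2$, this is the usual Poincar\'e inequality. Near a point of $\partial\omega$, write $\omega=\{t>0\}$, where $t=y_d-\psi(y')$ with $\psi$ Lipschitz. For small $s$ we have $\delta\approx t$ in the cylinder $Z=\{|y'|<s,\ 0<t<s\}$. Hardy's inequality, applied after a cutoff, gives
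\[
\int_0^st^{(\beta-1)p}|v|^p\,dt\le C\int_0^st^{\beta p}|v'|^p\,dt+Cs^{(\beta-1)p}\int_{s/2}^s|v|^p\,dt .
\]
Together with the Poincar\'e inequality in $Z\cap\{t>s/2\}$, this yields a constant $c$ with
\[
\|\phi\delta^{-1}(u-c)\|_{L^p(Z)}\le C\|\phi\nabla u\|_{L^p(Z)}.
\]
Taking $s=Cr$ proves the lemma for $\delta(x)/2<r\le r_1$, where $r_1$ is a small constant.

For $r_1<r\le R$ we may assume $x\in\overline Y$. Cover $\omega\cap B_{R+\sqrt d}(0)$ by finitely many such cylinders and balls compactly contained in $\omega$. Since $\omega$ is connected, we can add finitely many balls to make the union connected. The constants $c$ of two overlapping sets differ by at most $C\|\phi\nabla u\|_{L^p}$, taken over their union. The lemma follows.
\end{proof}

In place of the harmonic extension used in \cite{SZ}, we use an interpolant of local averages, as in \cite{Cl}.

\begin{lemma}\label{avg}
There is a linear map $u\mapsto\bar u$ from $V(O)$ to the Lipschitz functions with compact support in $O$ such that, for $1\le p<\infty$ and $x\in\R^d$,
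\begin{equation}\label{avg1}
\|\nabla\bar u\|_{L^p(B_1(x))}+\|\phi\delta^{-1}(u-\bar u)\|_{L^p(B_1(x))}\le C\|\phi\nabla u\|_{L^p(B_C(x))}.
\end{equation}
The same holds with all norms taken over $\R^d$, and also with $\phi^2$ in place of $\phi$.
\end{lemma}

\begin{proof}
Fix a ball $B_*\Subset Y\cap\omega$ and $\eta\in C_c^\infty(B_{\sqrt d}(0))$ with $\sum_{k\in\Z^d}\eta(\cdot-k)=1$. Put
\[
Su=\sum_{k\in\Z^d}\eta(\cdot-k)\fint_{k+B_*}u,\qquad\zeta=\min\{1,(\dist(\cdot,\R^d\setminus O)-1)_+\},\qquad\bar u=\zeta Su .
\]
By Lemma \ref{HP}, there is $c$ with $\|\phi\delta^{-1}(u-c)\|_{L^p(B_{3\sqrt d}(x))}\le C\|\phi\nabla u\|_{L^p(B_C(x))}$. Since $\phi/\delta\approx1$ on $k+B_*$, it follows that
\[
|Su-c|+|\nabla Su|\le C\|\phi\nabla u\|_{L^p(B_C(x))}\quad\text{in }B_1(x).
\]
As $\phi/\delta$ is bounded, this proves \eqref{avg1} with $Su$ in place of $\bar u$.

Suppose that $\zeta\not\equiv1$ on $B_1(x)$. By the exterior cone condition, $x$ is within distance $C$ of a ball of radius $2\sqrt d$ disjoint from $O$. The function $Su$ vanishes at the center of that ball. The gradient bound then gives $|Su|\le C\|\phi\nabla u\|_{L^p(B_C(x))}$ in $B_1(x)$, with a larger $C$, and \eqref{avg1} follows.

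The global estimate follows by integrating the $p$th power in $x$. Finally, $\bar u$ does not depend on $\phi$, and $\phi^2$ satisfies \eqref{phi} with exponent $2\beta$.
\end{proof}

\begin{lemma}\label{ineq}
For $u\in V(D)$ and $1\le p<\infty$,
\begin{align}
\|\phi\delta^{-1}u\|_p&\le C\e^{-1}\|\phi\nabla u\|_p,\label{poin}\\
\|\phi u/\rho\|_2&\le C\|\phi\nabla u\|_2.\label{hardy}
\end{align}
For $u\in V(O)$,
\begin{equation}\label{sob}
\|\phi u\|_{2d/(d-1)}\le C\|\phi\nabla u\|_{2d/(d+1)} .
\end{equation}
Moreover, there is $\kappa>1$ such that for $x\in\omega$, $r>0$ and $u\in V(B_r(x))$,
\begin{equation}\label{wsob}
\Big(\fint_{B_r(x)}|u|^{2\kappa}d\mu\Big)^{1/\kappa}\le Cr^2\fint_{B_r(x)}|\nabla u|^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{avg} and the Poincar\'e inequality for $\bar u$ in $D$ give \eqref{poin}. For the rest we may assume that $u$ is smooth with compact support. Then $v=\phi(u-\bar u)$ is Lipschitz with compact support in $O$, and $|\phi u|\le C|\bar u|+|v|$. By \eqref{phi} and Lemma \ref{avg},
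\[
\|\nabla\bar u\|_p+\|\nabla v\|_p\le C\|\phi\nabla u\|_p.
\]
So \eqref{hardy} and \eqref{sob} follow from the classical Hardy and Sobolev inequalities for $\bar u$ and $v$, whose constants are invariant under dilation.

If $\kappa$ is close to $1$, then H\"older's inequality, \eqref{vol} and \eqref{sob} give, with averages over $B_r(x)$,
\[
\fint\phi^2|u|^{2\kappa}\le Cm(x,r)^{2-2\kappa}\Big(\fint|\phi u|^{\frac{2d}{d-1}}\Big)^{\frac{\kappa(d-1)}d}\le Cm(x,r)^{2-2\kappa}\Big(r^2\fint\phi^2|\nabla u|^2\Big)^\kappa .
\]
By \eqref{vol}, this is \eqref{wsob}.
\end{proof}

\begin{remark}\label{dens}
If $u\in\cW(O)$ and $\eta\in C_c^\infty(O)$, then $\phi\delta^{-1}\eta u\in L^2$ by Lemma \ref{HP}. Hence $\min\{1,(\delta/t-1)_+\}\eta u\to\eta u$ in $\cW(O)$ as $t\to0$. It follows that $\eta u\in V(O)$, and that $C_c^\infty(O\cap\omega)$ is dense in $V(O)$. In particular, under \eqref{H}, $V_\e$ is the energy space of \cite{SZ}. By \eqref{poin} and the Lax--Milgram theorem, the problems in Theorems \ref{T1} and \ref{T2} are uniquely solvable.
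\end{remark}

\section{Estimates at small scales}

We call $u\in\cW(O)$ a \emph{solution in $O$} if $\cB(u,\psi)=0$ for all $\psi\in V(O)$. The first lemma is a form of \cite[Lemma 3.1]{SZ} that holds for every radius and every position of $\partial D$.

\begin{lemma}\label{moser}
Let $x\in\omega$, $r>0$ and $B_r=B_r(x)$. Suppose that $u$ is a solution in $B_r$, or that $u\in V(D)$ is a solution in $D\cap B_r$. Then
\[
r\Big(\fint_{B_{r/2}}|\phi\nabla u|^2\Big)^{1/2}+m(x,r)\sup_{B_{r/2}}|u|\le C\Big(\fint_{B_r}|\phi u|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
In both cases $\eta^2u\min\{|u|,\ell\}^{n-2}$ is a test function for $\eta\in C_c^\infty(B_r)$, $n\ge2$ and $\ell>0$. The choice $n=2$ gives the Caccioppoli estimate for the first term. Using \eqref{wsob} and letting $\ell\to\infty$, we obtain
\[
\Big(\fint_{B_s}|u|^{\kappa n}d\mu\Big)^{1/\kappa}\le\frac{Cn^2r^2}{(t-s)^2}\fint_{B_t}|u|^nd\mu,\qquad r/2\le s<t\le r.
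\]
Moser's iteration gives $\sup_{B_{r/2}}u^2\le C\fint_{B_r}u^2d\mu$, and we conclude by \eqref{vol}.
\end{proof}

For $t\le\delta(x)/2$, the matrix $\phi^2A/\phi(x)^2$ is uniformly elliptic in $B_t(x)$, and its $C^\alpha$ norm is bounded after rescaling to the unit ball. By Schauder's estimate, solutions in $B_t(x)$ satisfy
\begin{equation}\label{schauder}
|\nabla u(x)|\le Ct^{-1}\sup_{B_t(x)}|u-c|\quad\text{for every }c\in\R.
\end{equation}

\begin{lemma}\label{smallLip}
If $x\in\omega$, $0<r\le1$ and $u$ is a solution in $B_r(x)$, then
\begin{equation}\label{intLip}
\phi(x)|\nabla u(x)|\le C\Big(\fint_{B_r(x)}|\phi\nabla u|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=r/\lambda$ and $t=\frac12\min\{\delta(x),s\}$. By \eqref{schauder}, \eqref{key} and Lemma \ref{moser},
\[
\phi(x)|\nabla u(x)|\le C\frac{m(x,s)}s\sup_{B_{s/2}(x)}|u-c|\le\frac Cs\Big(\fint_{B_s(x)}\phi^2|u-c|^2\Big)^{1/2}.
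\]
Now apply Lemma \ref{HP}.
\end{proof}

Near $\partial D$ we use the following comparison principle.

\begin{lemma}\label{comp}
Let $z\in\partial D$ and $O=D\cap B_t(z)$, and let $u\in V(D)$ be a solution in $O$. Suppose that $0\le W\in\cW(O)$, that $u\le W$ in $O\setminus B_{7t/8}(z)$, and that
\[
|\cB(W,\psi)|\le K\int|\nabla\psi|\,d\mu\quad\text{for all }\psi\in C_c^\infty(O).
\]
Then $u\le W+CtK$ in $O$.
\end{lemma}

\begin{proof}
For $k\ge0$, let $v_k=(u-W-k)_+$ in $O$. Choose $u_n\in C_c^\infty(D\cap\omega)$ converging to $u$ in $V(D)$, and $\eta\in C_c^\infty(B_t(z))$ equal to $1$ on $B_{7t/8}(z)$. Since $W\ge0$, the functions $\eta(u_n-W-k)_+$ have compact support in $O\cap\omega$. They converge to $\eta v_k=v_k$, so $v_k\in V(O)$. Testing with $v_k$ gives
\[
\int|\nabla v_k|^2d\mu\le CK^2\mu\{v_k>0\}.
\]
We may assume that $O\cap\omega$ contains a point $x$. Let $\pi(k)=\mu\{v_k>0\}/\mu(B_{2t}(x))\le1$. By \eqref{wsob},
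\[
(l-k)^2\pi(l)^{1/\kappa}\le Ct^2K^2\pi(k)\quad\text{for }l>k\ge0.
\]
Since $\kappa>1$, Stampacchia's iteration gives $\pi(CtK)=0$.
\end{proof}

Let $M$ be a constant matrix. A function $w$ is \emph{$M$-harmonic} if $\dv(M\nabla w)=0$. For $z\in\partial D$ and $\tau>0$, we say that $M$ is \emph{$\tau$-accurate in $B_t(z)$} if the following holds with $O=D\cap B_t(z)$. Whenever $u\in V(D)$ is a solution in $O$, $w\ge0$ is $M$-harmonic in a neighborhood of $\overline O$, and $u\le w$ in $O\setminus B_{7t/8}(z)$, we have
\[
u\le w+\tau\big(t\|\nabla w\|_{L^\infty(O)}+t^2\|\nabla^2w\|_{L^\infty(O)}\big)\quad\text{in }O .
\]

\begin{lemma}\label{freeze}
If $x_0\in\omega$, $0<\theta\le\frac12$, $z\in\partial D$ and $B_t(z)\subset B_{\theta\delta(x_0)}(x_0)$, then $A(x_0)$ is $C\theta^\alpha$-accurate in $B_t(z)$.
\end{lemma}

\begin{proof}
In $B_t(z)$ we have $|\phi^2A-\phi(x_0)^2A(x_0)|\le C\theta^\alpha\phi^2$. So Lemma \ref{comp} applies with $W=w$ and $K=C\theta^\alpha\|\nabla w\|_{L^\infty(O)}$.
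\end{proof}

We end the section with the counterexample. The case $s=\beta<1$ shows that both main theorems fail for $0<\beta<1$. The case $s<\beta=1$ shows that the weight cannot be weakened.

\begin{theorem}\label{counter}
Let $0<s<1$, $\beta\ge s$, $A=I$ and $\phi=\delta^\beta$. There are smooth isolated holes and a smooth convex domain $\Omega$ with the following property. For every $\e\in(0,1)$ there are $f\in L^\infty$ and $u_\e\in V_\e$ such that $\cL_\e u_\e=\phi_\e f$, but $\delta_\e^s\nabla u_\e\notin L^p(\Omega_\e)$ for all large $p$.
\end{theorem}

\begin{proof}
Fix $\lambda$ with $\max\{0,\frac12-\beta\}<\lambda<1-s$. The Gegenbauer function
\[
g(\vartheta)={}_2F_1\big(-\lambda,\lambda+2\beta;\beta+\tfrac12;\sin^2(\vartheta/2)\big)
\]
is smooth and even on $(-\pi,\pi)$. It satisfies $g(0)=1$ and $g''+2\beta\cot\vartheta\,g'+\lambda(\lambda+2\beta)g=0$. For $n\ge1$, the $n$th coefficient of the hypergeometric series is negative and of size $n^{\beta-3/2}$. So $g(\pi-)=-\infty$ if $\beta\ge\frac12$. If $\beta<\frac12$, Gauss's formula gives
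\[
g(\pi-)=\frac{\Gamma(\frac12+\beta)\Gamma(\frac12-\beta)}{\Gamma(\frac12+\beta+\lambda)\Gamma(\frac12-\beta-\lambda)}<0 .
\]
Thus $g$ has a first zero $\vartheta_0\in(0,\pi)$.

Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. Choose the holes and $\Omega$ so that, near the origin, $\omega=\{x_2>0\}$ and $\Omega$ is the half-space $\{\vartheta_0-\pi<\vartheta<\vartheta_0\}$. For every $\e$, near the origin, $\Omega_\e$ is then the wedge $\{0<\vartheta<\vartheta_0\}$ and $\phi_\e=(x_2/\e)^\beta$. The function $v=r^\lambda g(\vartheta)$ solves $\dv(x_2^{2\beta}\nabla v)=0$ in the wedge. It has zero flux on $\{\vartheta=0\}$ and vanishes on $\{\vartheta=\vartheta_0\}$.

Let $\eta(x)=\prod_i\eta_1(x_i)$, where $\eta_1$ is a cutoff with small support that equals $1$ near $0$. Since $\lambda>0$, a further cutoff near $r=0$ shows that $u_\e=\eta v$ belongs to $V_\e$ and solves $\cL_\e u_\e=\phi_\e f$ with
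\[
f=-2\phi_\e\nabla v\cdot\nabla\eta-v\,(2\nabla\phi_\e\cdot\nabla\eta+\phi_\e\Delta\eta).
\]
Here $\nabla v\cdot\nabla\eta=0$ near $r=0$, and $\nabla\phi_\e\cdot\nabla\eta=0$ near $x_2=0$. So $f$ is bounded. On the other hand, $x_2^s|\nabla v|\ge cr^{s+\lambda-1}$ for $\vartheta_0/4<\vartheta<\vartheta_0/2$. This is not in $L^p$ if $p(1-s-\lambda)\ge2$.
\end{proof}

\section{Quantitative homogenization}

\subsection{Correctors}
By Lemma \ref{HP} and the Lax--Milgram theorem, there are periodic functions $\chi_j$ such that $y_j+\chi_j$ is a solution in every ball. Lemma \ref{moser} and \eqref{schauder} give $|\chi_j|+\delta|\nabla\chi_j|\le C$. Hence the fluxes $b_j=\phi^2A(e_j+\nabla\chi_j)$ satisfy
\begin{equation}\label{flux}
|b_j|\le C\phi^2\delta^{-1}\le C\quad\text{and}\quad\dv b_j=0\quad\text{in }\R^d .
\end{equation}
Define $\widehat Ae_j=\int_Yb_j$ and $\cL_0=-\dv(\widehat A\nabla)$. For $\xi\ne0$ we have
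\[
\widehat A\xi\cdot\xi\ge c\int_Y\phi^2|\nabla(\xi\cdot y+\xi\cdot\chi)|^2>0,
\]
because $\omega$ is connected and $\chi$ is periodic. Since $b_j$ is bounded, there are bounded periodic flux correctors $\Phi_{kij}=-\Phi_{ikj}$ with $\partial_k\Phi_{kij}=(b_j-\widehat Ae_j)_i$; see \cite[Section 3.1]{S18}. Repeated indices are summed.

\subsection{Two-scale expansion}
We test the degenerate equation with $\psi$ and the homogenized equation with $\bar\psi$.

\begin{lemma}\label{two}
For $w\in H^1(O)$, $\xi\in H^1(O)^d$ and $\psi\in C_c^\infty(O)$,
\begin{multline*}
\Big|\cB(w+\chi\cdot\xi,\psi)-\int\widehat A\nabla w\cdot\nabla\bar\psi\Big|\\
\le C\int_O\big(|\nabla\xi|+|\nabla w-\xi|\big)\big(\phi^2|\nabla\psi|+\phi^2\delta^{-1}|\psi-\bar\psi|+|\nabla\bar\psi|\big).
\end{multline*}
\end{lemma}

\begin{proof}
We have
\[
\phi^2A\nabla(w+\chi\cdot\xi)=\xi_jb_j+\phi^2A(\nabla w-\xi+\chi_j\nabla\xi_j),\qquad\widehat A\nabla w=\widehat A\xi+\widehat A(\nabla w-\xi).
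\]
The last term in each identity contributes an error of the stated size. What remains is
\begin{multline*}
\int\xi_jb_j\cdot\nabla(\psi-\bar\psi)+\int\xi_j(b_j-\widehat Ae_j)\cdot\nabla\bar\psi\\
=-\int(\psi-\bar\psi)\,b_j\cdot\nabla\xi_j-\int\Phi_{kij}\,\partial_k\xi_j\,\partial_i\bar\psi,
\end{multline*}
where we used $\dv b_j=0$ and the skew-symmetry of $\Phi$. Now use \eqref{flux}.
\end{proof}

\begin{lemma}\label{hom}
For $z\in\partial D$ and $t\ge1$, the matrix $\widehat A$ is $(C/t)$-accurate in $B_t(z)$.
\end{lemma}

\begin{proof}
Let $W=w+\chi\cdot\nabla w+\|\chi\|_\infty\|\nabla w\|_{L^\infty(O)}$, so that $w\le W\le w+C\|\nabla w\|_{L^\infty(O)}$. Apply Lemma \ref{two} with $\xi=\nabla w$. The term containing $\widehat A$ vanishes, since $\bar\psi$ has compact support in $O$. By Lemma \ref{avg} with $p=1$ and weight $\phi^2$, the hypothesis of Lemma \ref{comp} holds with $K=C\|\nabla^2w\|_{L^\infty(O)}$.
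\end{proof}

\subsection{Convergence rates}
This subsection is not needed for the main theorems. Let $\Sigma_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. Let $\eta_\e$ be a smooth cutoff with $\eta_\e=0$ in $\Sigma_\e$, $\eta_\e=1$ in $\Omega\setminus\Sigma_{2\e}$ and $|\nabla\eta_\e|\le C/\e$. Estimate \eqref{H1rate} below was proved in \cite[Theorem 4.6]{SZ} with $\e^{1/4}$ in place of $\e$, under \eqref{H} and for $f\in L^p$ with $p>d$.

\begin{theorem}\label{rate}
Let $\Omega$ be Lipschitz, $f\in L^2(\Omega)$ and $g\in H^1(\partial\Omega)$. Let $u_0$ solve $\cL_0u_0=\phi_\e f$ in $\Omega$ with $u_0=g$ on $\partial\Omega$, and let $u_\e\in u_0+V_\e$ solve $\cL_\e u_\e=\phi_\e f$. Then $w_\e=u_\e-u_0-\e\eta_\e\chi(x/\e)\cdot\nabla u_0$ satisfies
\begin{equation}\label{H1rate}
\int\phi_\e^2|\nabla w_\e|^2\le C\e\big(\|f\|_2^2+\|g\|_{H^1(\partial\Omega)}^2\big).
\end{equation}
If $g=0$ and $\Omega$ is convex or $C^{1,1}$, then also $\|\phi_\e(u_\e-u_0)\|_2\le C\e\|f\|_2$.
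\end{theorem}

\begin{proof}
We use the known layer estimate (\cite{S17}; see also \cite[Lemma 4.3]{SZ})
\begin{equation}\label{layer}
\e\|\nabla^2u_0\|_{L^2(\Omega\setminus\Sigma_\e)}+\|\nabla u_0\|_{L^2(\Sigma_{C\e})}\le C\e^{1/2}\big(\|f\|_2+\|g\|_{H^1(\partial\Omega)}\big).
\end{equation}
Put $\xi=\eta_\e\nabla u_0$ and $E=\e|f|+\e|\nabla\xi|+|\nabla u_0-\xi|$. Then $\|E\|_2$ is bounded by the right side of \eqref{layer}. Let $\cB_\e$ and $\bar\psi$ denote the rescaled form and interpolant. For $\psi\in C_c^\infty(\Omega)$, the two equations give
\[
\cB_\e(u_\e,\psi)-\int\widehat A\nabla u_0\cdot\nabla\bar\psi=\int\phi_\e f(\psi-\bar\psi).
\]
By Lemma \ref{two} and \eqref{avg1}, rescaled,
\begin{equation}\label{weak}
|\cB_\e(w_\e,\psi)|\le C\|E\|_{L^2(\Omega\setminus\Sigma_{2\e})}\|\phi_\e\nabla\psi\|_2+C\|E\|_{L^2(\Sigma_{2\e})}\|\phi_\e\nabla\psi\|_{L^2(\Sigma_{C\e})}.
\end{equation}
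This extends to $\psi\in V_\e$. By Remark \ref{dens} we may take $\psi=w_\e$, which proves \eqref{H1rate}.

In the second case, the $H^2$ estimate for $u_0$ gives $\|E\|_{L^2(\Omega\setminus\Sigma_{2\e})}\le C\e\|f\|_2$. Given $G\in L^2$, let $\psi\in V_\e$ solve $\cL_\e^*\psi=\phi_\e G$. By \eqref{H1rate} and \eqref{layer} for the adjoint problem, $\|\phi_\e\nabla\psi\|_{L^2(\Sigma_{C\e})}\le C\e^{1/2}\|G\|_2$. Then \eqref{weak} gives $|\int\phi_\e Gw_\e|\le C\e\|f\|_2\|G\|_2$. The corrector term in $w_\e$ is $O(\e\|f\|_2)$ in $L^2$, so the proof is complete.
\end{proof}

\begin{remark}
Suppose that the holes are smooth, $A$ is symmetric, and $\Omega$ is convex or $C^{1,1}$. Let $\phi$ be the periodic Dirichlet ground state, with eigenvalue $\bar\lambda$ and $\int_Y\phi^2=1$. Let $\lambda_\e^k$ and $\mu_0^k$ be the Dirichlet eigenvalues of $-\dv(A_\e\nabla)$ in $\Omega_\e$ and of $\cL_0$ in $\Omega$. Then, with $C$ independent of $k$,
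\[
\big|(\lambda_\e^k-\e^{-2}\bar\lambda)^{-1}-(\mu_0^k)^{-1}\big|\le C\e .
\]
Indeed, by the factorization in \cite{V} and Remark \ref{dens}, the numbers $(\lambda_\e^k-\e^{-2}\bar\lambda)^{-1}$ are the nonzero eigenvalues of $\phi_\e\cL_\e^{-1}\phi_\e$ on $L^2(\Omega)$. By Theorem \ref{rate}, this operator is within $C\e$ of $\phi_\e\cL_0^{-1}\phi_\e$, which has the same nonzero eigenvalues as $\cL_0^{-1/2}\phi_\e^2\cL_0^{-1/2}$. The latter is within $C\e$ of $\cL_0^{-1}$, since $|\int(\phi_\e^2-1)v^2|\le C\e\|v\|_{H^1}^2$ for $v\in H_0^1(\Omega)$. The min--max principle gives the claim. Rates of this order are proved in \cite{OSY,SZ2} under conditions on the position of the holes, and the intermediate operator used here comes from \cite{SZ2}. Unlike \cite{SZ2}, we do not track the size of the holes.
\end{remark}

\section{Lipschitz estimates}

For the interior estimate we use the fact that integer differences of solutions are solutions, as in \cite{MS,SW}.

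\begin{lemma}\label{interior}
Estimate \eqref{intLip} holds for all $r>0$. Consequently, if $x\in\omega$ and $u$ is a solution in $B_r(x)$, then
\begin{equation}\label{intsup}
\phi(x)|\nabla u(x)|\le C\,\frac{m(x,r)}r\sup_{B_r(x)}|u| .
\end{equation}
\end{lemma}

\begin{proof}
Balls are centered at $x$ unless indicated. Let $N^2=\fint_{B_r}|\phi\nabla u|^2$. By Lemma \ref{HP}, there are a fixed $\ell\ge\sqrt d$ and a number $c$ such that $\|\phi(u-c)\|_{L^2(x+Y)}\le CE$, where $E=\|\phi\nabla u\|_{L^2(B_\ell)}$. Let $n\ge\ell$ be a constant to be chosen. By Lemma \ref{smallLip}, it suffices to prove $E\le CN$ when $r$ is large compared with $n$.

For $k\in\Z^d$, let $u^k=u(\cdot+k)-u$. Lemma \ref{HP} on balls of unit size gives $\fint_{B_{r/2}}|\phi u^{e_j}|^2\le CN^2$. So $|u^{e_j}|\le CN$ in $B_{r/4}$ by Lemma \ref{moser}. Summing along a lattice path and using Lemma \ref{moser} again, we get
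\[
\sup_{B_{2\ell}}|u^k|+\|\phi\nabla u^k\|_{L^2(B_\ell)}\le CnN\quad\text{for }|k|\le5n.
\]
Hence $\|\phi(u-c)\|_{L^2(x+k+Y)}\le C(E+nN)$ for these $k$. The Caccioppoli estimate in $B_{4n}$ now gives $\fint_{B_{2n}}|\phi\nabla u|^2\le C(n^{-2}E^2+N^2)$. We also have $E\le\|\phi\nabla u\|_{L^2(B_\ell(x+k))}+CnN$. Squaring and averaging over $|k|\le n$,
\[
E^2\le C\fint_{B_{2n}}|\phi\nabla u|^2+Cn^2N^2\le Cn^{-2}E^2+Cn^2N^2 .
\]
Since $C$ does not depend on $n$, a large $n$ gives $E\le CN$. Finally, \eqref{intsup} follows from \eqref{intLip}, Lemma \ref{moser} and \eqref{vol}.
\end{proof}

We now use the notation of the Appendix. Thus $h$ is the Green function of $-\dv(M\nabla)$ in $D$ with a pole far from $\partial D$, $H(z,r)=\sup_{B_r(z)}h$, and $R_0\approx\diam D$.

\begin{lemma}\label{iter}
There is $\nu>0$ with the following property. Let $z\in\partial D$ and $0<s\le r\le R_0$. Suppose that $M$ is $\tau_k$-accurate in $B_{8^{-k}r}(z)$ for each $k\ge0$ with $8^{-k}r\ge s$. If $u\in V(D)$ is a solution in $D\cap B_r(z)$, then
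\[
\frac{\sup_{B_s(z)}|u|}{H(z,s)}\le C\exp\Big(C\sum_k\tau_k^\nu\Big)\frac{\sup_{B_r(z)}|u|}{H(z,r)} .
\]
\end{lemma}

\begin{proof}
Write $D_t=D\cap B_t(z)$ and $H(t)=H(z,t)$. Let $\nu=\gamma_0/3$, with $\gamma_0$ from (P2). Suppose that $M$ is $\tau$-accurate in $B_t(z)$ and that
\[
u\le ah+bH(t)\quad\text{in }D_t,\qquad a,b\ge0.
\]
We claim that, for a constant $C_1\ge1$,
\begin{equation}\label{step}
u\le a'h+b'H(t/8)\quad\text{in }D_{t/8},\qquad a'=a+C_1b,\quad b'=C\tau^\nu(a+b).
\end{equation}
For $\tau>1$ this follows from (P1). Let $\tau\le1$ and $\ell=\tau^{1/3}t/8$. Take $g$ and $e$ from (P3) and (P4), with radius $t$. By (P2),
\begin{equation}\label{shift}
|h(x+\ell e)-h(x)|\le C_2\tau^\nu H(t)\quad\text{for }x\in D_t .
\end{equation}
Define
\[
w(x)=ah(x+\ell e)+bH(t)\,g(x+\ell e)+C_2a\tau^\nu H(t).
\]
If $x\in D_t\setminus D_{7t/8}$, then $x+\ell e\in D_{2t}\setminus D_{3t/4}$. So $g(x+\ell e)\ge1$, and $u(x)\le w(x)$. By (P4), $w$ is $M$-harmonic in the $c\ell$-neighborhood of $D_t$, and $0\le w\le C(a+b)H(t)$ there. Hence
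\[
t|\nabla w|+t^2|\nabla^2w|\le C\tau^{-2/3}(a+b)H(t)\quad\text{in }D_t.
\]
Accuracy now gives $u\le w+C\tau^{1/3}(a+b)H(t)$ in $D_t$. For $x\in D_{t/8}$ we have $x+\ell e\in D_{t/4}$, so $H(t)g(x+\ell e)\le C_1h(x+\ell e)$ by (P3). With \eqref{shift} and (P1), this proves \eqref{step}.

By \eqref{step},
\[
a'+C_1b'\le(1+C\tau^\nu)(a+C_1b).
\]
Start from $t=r$, $a=0$ and $b=\sup_{B_r(z)}|u|/H(r)$, and iterate until $s\le t<8s$. By (P1), this gives the required upper bound for $u$. The same argument applies to $-u$.
\end{proof}

For $u\in V(D)$, define
\[
U[u]=\phi\,\big(|\nabla u|+|u|/\rho\big)\quad\text{in }D\cap\omega,\qquad U[u]=0\quad\text{elsewhere}.
\]
By \eqref{hardy}, $\|U[u]\|_2\approx\|\phi\nabla u\|_2$. Admissible exponents are defined before Lemma \ref{adm}. When $q=\infty$, an $L^q$ average means a supremum.

\begin{theorem}\label{reverse}
Let $q\in(2,\infty]$ be admissible and let $B$ be any ball. If $u\in V(D)$ is a solution in $D\cap2B$ and $U=U[u]$, then
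\begin{equation}\label{rh}
\Big(\fint_BU^q\Big)^{1/q}\le C\Big(\fint_{2B}U^2\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $x_0\in\omega$ and $0<r\le R_0/20$, and suppose that $u$ is a solution in $D\cap B_{10r}(x_0)$. We first prove
\begin{equation}\label{claim}
\Big(\fint_{B_r(x_0)}U^q\Big)^{1/q}\le C\,\frac{m(x_0,r)}r\,N,\qquad N=\sup_{B_{10r}(x_0)}|u| .
\end{equation}
This is trivial if $B_r(x_0)\cap D=\emptyset$, and it follows from \eqref{intsup} if $\rho(x_0)\ge2r$. Otherwise, fix $z\in\partial D\cap B_{2r}(x_0)$. For $x\in D\cap\omega\cap B_r(x_0)$, let $\hat x$ be a nearest point of $\partial D$. Then $\rho(x)<3r$, and
\[
B_{\rho(x)}(x)\subset B_{2\rho(x)}(\hat x)\subset B_{6r}(\hat x)\subset B_{10r}(x_0).
\]
By \eqref{intsup},
\begin{equation}\label{Ux}
U(x)\le C\,\frac{m(x_0,r)}{\rho(x)}\sup_{B_{2\rho(x)}(\hat x)}|u| .
\end{equation}
By (P1), for each $M$,
\begin{equation}\label{HH}
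H(\hat x,2\rho(x))\le Ch(x)\quad\text{and}\quad H(\hat x,6r)\approx H(z,5r).
\end{equation}

\textbf{Step 1: $10r\le\theta\delta(x_0)$}, where $\theta\le\frac12$ is a constant fixed below. Let $q<\infty$, and let $\sigma>0$ be as in \eqref{admis}. By Lemma \ref{freeze}, we may apply Lemma \ref{iter} at $\hat x$, between the radii $2\rho(x)$ and $6r$, with $M=A(x_0)$ and $\tau_k=C\theta^\alpha$. If $\theta$ is small enough, the exponential factor is at most $C(r/\rho(x))^\sigma$. Then \eqref{Ux} and \eqref{HH} give
\[
U(x)\le C\,\frac{m(x_0,r)N}{H(z,5r)}\Big(\frac r{\rho(x)}\Big)^\sigma\frac{h(x)}{\rho(x)},
\]
and \eqref{claim} follows from \eqref{admis} in $B_{5r}(z)$.

For $q=\infty$, take $\theta=\frac12$ and $M=A(\hat x)$. Since $\delta(\hat x)\ge16r$, Lemma \ref{freeze} with center $\hat x$ allows $\tau_k=C8^{-k\alpha}$. So the exponential factor is bounded. Also $h(x)/\rho(x)\le CH(\hat x,6r)/r$ by \eqref{admis}. Hence $U(x)\le Cm(x_0,r)N/r$.

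\textbf{Step 2: $r\le1$.} By Vitali's lemma, $B_r(x_0)\cap\omega$ is covered by balls $B_i=B_{r_i}(x_i)$ such that
\[
x_i\in B_r(x_0)\cap\omega,\qquad r_i=\tfrac1{10}\min\{\theta\delta(x_i),r\},
\]
and the balls $\frac15B_i$ are disjoint. Thus $\sum|B_i|\le Cr^d$ and $10B_i\subset B_{2r}(x_0)$. Estimate \eqref{claim} is already known for each $B_i$, and $m(x_i,r_i)\approx\phi(x_i)$. By \eqref{key},
\[
\Big(\fint_{B_i}U^q\Big)^{1/q}\le C\,\frac{\phi(x_i)}{r_i}\sup_{B_{2r}(x_0)}|u|\le C\,\frac{m(x_0,r)}r\sup_{B_{2r}(x_0)}|u| .
\]
Summing the $q$th powers, or taking the supremum, proves \eqref{claim}. Note that this step uses $u$ only in $B_{2r}(x_0)$.

\textbf{Step 3: $r>1$.} Take $M=\widehat A$. The errors in Lemma \ref{hom} decrease geometrically as the radius grows. So Lemma \ref{iter} and \eqref{HH} give
\begin{equation}\label{large}
\sup_{B_s(\hat x)}|u|\le CN\,\frac{H(\hat x,s)}{H(z,5r)}\quad\text{for }1\le s\le6r .
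\end{equation}
Where $\rho(x)\ge1$, it follows from \eqref{Ux} that
\[
U(x)\le\frac{CN}{H(z,5r)}\,\frac{h(x)}{\rho(x)}.
\]
Let $\{x_i\}$ be a maximal $1$-separated subset of $D\cap\omega\cap B_r(x_0)\cap\{\rho<1\}$. By Step 2 and \eqref{large},
\[
\|U\|_{L^q(B_1(x_i))}\le C\sup_{B_3(\hat x_i)}|u|\le CN\frac{H(\hat x_i,3)}{H(z,5r)}\le\frac{CN}{H(z,5r)}\,\|h/\rho\|_{L^q(D\cap B_1(\hat x_i))}.
\]
The last inequality uses (P1) and the local maximum estimate for the subsolution $h$. The balls $B_1(\hat x_i)$ lie in $B_{5r}(z)$ and have bounded overlap. Therefore
\[
\|U\|_{L^q(B_r(x_0))}\le\frac{CN}{H(z,5r)}\,\|h/\rho\|_{L^q(D\cap B_{5r}(z))},
\]
and \eqref{admis} completes the proof of \eqref{claim}.

\textbf{Step 4.} Suppose now that $u$ is a solution in $D\cap B_{20r}(x_0)$. We claim that
\begin{equation}\label{rh20}
\Big(\fint_{B_r(x_0)}U^q\Big)^{1/q}\le C\Big(\fint_{B_{20r}(x_0)}U^2\Big)^{1/2}.
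\end{equation}
If $\rho(x_0)<2r$, then $\phi|u|\le22rU$ in $B_{20r}(x_0)$, so \eqref{rh20} follows from \eqref{claim} and Lemma \ref{moser}. If $\rho(x_0)\ge2r$ and $x\in B_r(x_0)\cap\omega$, then $B_r(x)\subset D$ and $\rho\le2\rho(x)$ in $B_r(x)$. Lemmas \ref{interior} and \ref{moser} then give $U(x)^2\le C\fint_{B_r(x)}U^2$, and \eqref{rh20} follows again.

Finally, let $B$ have radius $R$. If $R\le\diam D$, cover $B\cap\omega$ by a bounded number of balls of radius $cR$ centered in $B\cap\omega$, and use \eqref{rh20}. If $R>\diam D$ and $B$ meets $D$, then $D\subset2B$ and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{adm}, $q=\infty$ is admissible. Estimate \eqref{pot} is invariant under rescaling. So let $u\in V(D)$ satisfy $\cB(u,\psi)=\int\phi f\psi$ for all $\psi\in V(D)$, and fix $x\in D\cap\omega$. By truncation and passage to a subsequence converging a.e., we may assume that $f$ is bounded.

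Suppose first that $f$ vanishes outside $B_{2r}(x)\setminus B_r(x)$. By Theorem \ref{reverse},
\begin{equation}\label{p1}
U[u](x)\le Cr^{-d/2}\|U[u]\|_{L^2(B_{r/2}(x))}.
\end{equation}
We estimate the right side by duality. Let $G$ and $G_0$ be supported in $B_{r/2}(x)$, with $\|G\|_2+\|G_0\|_2\le1$. By \eqref{hardy}, the functional
\[
J(\psi)=\int\phi\,(G\cdot\nabla\psi+G_0\psi/\rho)
\]
is bounded on $V(D)$. Let $v\in V(D)$ solve $\cB(\psi,v)=J(\psi)$ for all $\psi\in V(D)$. Then $\|\phi\nabla v\|_2\le C$.

Let $t\ge r$, and let $k\in L^2(\R^d)^d$ vanish in $B_t(x)$. Let $w\in V(D)$ solve $\cB(w,\psi)=\int\phi k\cdot\nabla\psi$. By Theorem \ref{reverse} and the energy estimate,
\[
\Big|\int\phi k\cdot\nabla v\Big|=|J(w)|\le Cr^{d/2}\sup_{B_{t/2}(x)}U[w]\le C(r/t)^{d/2}\|k\|_2 .
\]
Thus $\|\phi\nabla v\|_{L^2(\R^d\setminus B_t(x))}\le C(r/t)^{d/2}$. By \eqref{sob} and H\"older's inequality on dyadic annuli,
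\[
\|\phi v\|_{2d/(d-1)}\le C\|\phi\nabla v\|_{2d/(d+1)}\le C\sum_{j\ge0}(2^jr)^{1/2}2^{-jd/2}\le Cr^{1/2}.
\]
If $|y-x|\ge r$, then $v$ is a solution of the adjoint equation in $D\cap B_{r/2}(y)$. So Lemma \ref{moser} gives $\phi(y)|v(y)|\le Cr^{1-d/2}$. Hence $|J(u)|=|\int\phi fv|\le Cr^{1-d/2}\|f\|_1$. Taking the supremum over $G$ and $G_0$ and using \eqref{p1}, we obtain
\[
U[u](x)\le Cr^{1-d}\|f\|_1 .
\]

For general bounded $f$, sum this estimate over dyadic annuli centered at $x$. This is legitimate because the solution with datum $f1_{B_r(x)}$ tends to zero as $r\to0$, first in $V(D)$ and then, by interior regularity, in $C^1$ near $x$. This proves \eqref{pot}. Statements (i) and (ii) are the classical mapping properties of the Riesz potential.
\end{proof}

\section{$W^{1,p}$ estimates}

We use Shen's real-variable theorem, which has its origin in \cite{CP}.

\begin{theorem}[{A special case of \cite[Theorem 4.2.3]{S18}}]\label{real}
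Let $2<p<q<\infty$, $U\in L^2(\R^d)$ and $f\in L^p(\R^d)$. Suppose that for every ball $B$ there are functions $U_B$ and $R_B$ such that $|U|\le|U_B|+|R_B|$ in $2B$ and
\[
\fint_{2B}|U_B|^2\le C_0\fint_{4B}|f|^2,\qquad\Big(\fint_{2B}|R_B|^q\Big)^{2/q}\le C_0\fint_{4B}\big(|U|^2+|f|^2\big).
\]
Then for every ball $B_0$, with $C=C(d,p,q,C_0)$,
\[
\Big(\fint_{B_0}|U|^p\Big)^{1/p}\le C\Big(\fint_{4B_0}|U|^2\Big)^{1/2}+C\Big(\fint_{4B_0}|f|^p\Big)^{1/p}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{adm}, it suffices to prove \eqref{W1p} for $q'<p<q$, where $q<\infty$ is admissible. After rescaling, we must show that
\[
\|\phi\nabla u\|_p\le C\big(\|f\|_p+\e^{-1}\|F\|_p\big)
\]
whenever $u\in V(D)$ satisfies $\cB(u,\psi)=-\int\phi f\cdot\nabla\psi+\int\phi\delta^{-1}F\psi$ for all $\psi\in V(D)$. The data are extended by zero.

Let $F=0$ and $2<p<q$. Given a ball $B$, let $u_B\in V(D)$ be the solution with $f1_{4B}$ in place of $f$. Put $U=U[u]$, $U_B=U[u_B]$ and $R_B=U[u-u_B]$. By \eqref{hardy} and the energy estimate,
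\[
\|U\|_2\le C\|f\|_2\quad\text{and}\quad\|U_B\|_2\le C\|f\|_{L^2(4B)}.
\]
Since $u-u_B$ is a solution in $D\cap4B$ and $R_B\le U+U_B$, Theorem \ref{reverse} gives the required bound for $R_B$. Theorem \ref{real} with $B_0\supset D$ now yields $\|U\|_p\le C\|f\|_p$. The case $p=2$ is the energy estimate. Our hypotheses also hold for the transpose of $A$, so the case $q'<p<2$ follows by duality.

Now let $f=0$ and $q'<p<q$. Given a bounded vector field $G$ on $D$, let $v\in V(D)$ solve $\cB(\psi,v)=\int\phi G\cdot\nabla\psi$. By \eqref{poin} and the case just proved,
\[
\Big|\int G\cdot\phi\nabla u\Big|=\Big|\int F\phi\delta^{-1}v\Big|\le C\e^{-1}\|F\|_p\|\phi\nabla v\|_{p'}\le C\e^{-1}\|F\|_p\|G\|_{p'} .
\]
The theorem follows by duality and linearity.
\end{proof}

\begin{remark}\label{range}
Let $p>3$ if $d\ge3$, or $p>4$ if $d=2$. By \cite[Theorem A]{JK} and a linear change of variables, there are a Lipschitz domain $\Omega$ and a bounded $f$ such that $u=\cL_0^{-1}f\notin W^{1,p}(\Omega)$. Then \eqref{W1p} cannot hold uniformly in $\e$.

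To see this, normalize $\int_Y\phi^2=1$ and let $u_\e\in V_\e$ solve $\cL_\e u_\e=\phi_\e^2f$. Since $\cL_0^{-1}(\phi_\e^2f)\to u$ in $L^2$, Theorem \ref{rate}, \eqref{poin} and Lemma \ref{avg} give $\|\phi_\e(\bar u_\e-u)\|_2\to0$. If \eqref{W1p} held, $\bar u_\e$ would be bounded in $W_0^{1,p}(\Omega)$ by Lemma \ref{avg}. A subsequence would converge in $L^2$ to some $v\in W_0^{1,p}(\Omega)$, with $\int\phi_\e^2|v-u|^2\to0$. This forces $v=u$, a contradiction.
\end{remark}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

\noindent\textbf{Harmonic functions in Lipschitz domains.}
We consider constant matrices $M$ with $|M|\le\Lambda$ and $M\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. Here $\Lambda$ is fixed so that this class contains every $A(y)$, the matrix $\widehat A$, and the corresponding matrices for the adjoint operator. Fix $x_*\in\Omega$. Let $h$ be the Green function of $-\dv(M\nabla)$ in $D$ with pole $x_*/\e$, extended by zero, and let $H(z,r)=\sup_{B_r(z)}h$.

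There are $r_0>0$ and $\gamma_0\in(0,1)$ such that the following hold for $z\in\partial D$ and $0<r\le R_0=r_0/\e$. Balls are centered at $z$, and the constants depend only on $\Omega$ and $\Lambda$.
\begin{itemize}
\item[(P1)] $H(z,8r)\le CH(z,r)$. Also $H(z,r)\le Ch(x)$ if $x\in B_r$ and $\rho(x)\ge r/2$.
\item[(P2)] $|h(x)-h(y)|\le C(|x-y|/r)^{\gamma_0}H(z,r)$ for $x,y\in B_{2r}$.
\item[(P3)] There is an $M$-harmonic function $g$ in $D$ such that $0\le g\le C$, $g\ge1$ in $D\cap B_{2r}\setminus B_{3r/4}$, and $g\le Ch/H(z,r)$ in $D\cap B_{r/4}$.
\item[(P4)] There is a unit vector $e$ such that $\rho(x+te)\ge ct$ for $x\in\overline{D\cap B_r}$ and $0<t\le r$.
\item[(P5)] $\int_{D\cap B_r\cap\{\rho<t\}}(h/\rho)^2\le Ct\,r^{d-3}H(z,r)^2$ for $0<t\le r$.
\end{itemize}

These statements are invariant under dilation, and a linear change of variables reduces them to classical facts about the Laplacian; see \cite[Chapters 1 and 2]{Ke}. (P1) is the Carleson estimate combined with Harnack's inequality. (P2) is the boundary H\"older estimate, and (P4) is the cone condition. In (P3), $g$ is a multiple of the harmonic measure of $\partial D\setminus B_{r/2}$. Its lower bound follows from the boundary H\"older estimate and Harnack's inequality, and its bound by $h$ is the boundary Harnack principle.

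For (P5), let $k$ be the Poisson kernel with the same pole as $h$. Then $h(x)/\rho(x)$ is comparable to the average of $k$ over the surface ball of radius $\rho(x)$ nearest to $x$. So the nontangential maximal function of $(h/\rho)1_{B_r}$ is dominated by the Hardy--Littlewood maximal function of $k1_{B_{Cr}}$. Now (P5) follows from Dahlberg's inequality \cite{Da},
\[
\Big(\fint_{\partial D\cap B_{Cr}}k^2\Big)^{1/2}\le C\fint_{\partial D\cap B_{Cr}}k\le C\,\frac{H(z,r)}r .
\]

\medskip
\noindent\textbf{Admissible exponents.}
We call $q\in(2,\infty]$ \emph{admissible} if there are $C$ and $\sigma\ge0$, with $\sigma>0$ when $q<\infty$, such that for all $M$, $z$ and $r$ as above,
\begin{equation}\label{admis}
\Big(\fint_{D\cap B_r(z)}\Big[\Big(\frac r\rho\Big)^\sigma\frac h\rho\Big]^q\Big)^{1/q}\le C\,\frac{H(z,r)}r .
\end{equation}
The next lemma is essentially known. The argument for (i) follows \cite{S08}, and (iii) goes back to \cite{Wi}.

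\begin{lemma}\label{adm}
{\rm(i)} Some $q>3$ is admissible, and some $q>4$ if $d=2$. {\rm(ii)} If $\Theta(0+)=0$, every finite $q>2$ is admissible. {\rm(iii)} If $\int_0^1\Theta(t)\,dt/t<\infty$, then $q=\infty$ is admissible.
\end{lemma}

\begin{proof}
By dilation we may assume $D=\Omega$. Suppose that for some $\gamma\in(0,1]$,
\begin{equation}\label{decay}
H(z,s)\le C(s/r)^\gamma H(z,r)\quad\text{for }z\in\partial D,\ 0<s\le r\le r_0 .
\end{equation}
With (P1), this gives $h/\rho\le C(r/\rho)^{1-\gamma}H(z,r)/r$ in $D\cap B_r(z)$. For $\gamma=1$ this is \eqref{admis} with $q=\infty$. For $q<\infty$, we use (P5) on the layers $\rho\approx2^{-j}r$. The $q$th power of the left side of \eqref{admis} is then at most
\[
C\Big(\frac{H(z,r)}r\Big)^q\sum_{j\ge0}2^{j[\sigma q+(1-\gamma)(q-2)-1]}.
\]
So $q$ is admissible if $(1-\gamma)(q-2)<1$.

By (P2), \eqref{decay} holds with $\gamma=\gamma_0>0$. If $d=2$, it holds with some $\gamma>\frac12$. This follows by comparison with a homogeneous $M$-harmonic function in a sector of opening less than $2\pi$, which the exterior cone condition provides. This proves (i).

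Now let $\Omega$ have exterior modulus $\Theta$, and put $\ell(x)=(z-x)\cdot n_z$. Then $\Omega\cap B_r(z)$ is contained in the cap $P=B_r(z)\cap\{\ell>-r\Theta(r)\}$, and $h$ is a subsolution in $P$ that vanishes on the flat part of $\partial P$. In $P\cap B_{r/2}(z)$, the $M$-harmonic measure of the spherical part is at most $C_1(\ell+r\Theta(r))/r$. Suppose that $h\le a\ell_++br$ in $B_r(z)$, with $a,b\ge0$. The maximum principle in $P$ gives
\[
h\le a'\ell_++b'\,\frac r2\quad\text{in }B_{r/2}(z),\qquad a'=a+C_1b,\quad b'=2\Theta(r)a' .
\]
Starting from $a=0$ and $b=H(z,r)/r$, we obtain
\[
H(z,2^{-n}r)\le C2^{-n}H(z,r)\prod_{k<n}\big(1+2C_1\Theta(2^{-k}r)\big).
\]
Hence \eqref{decay} holds for every $\gamma<1$ in case (ii), and for $\gamma=1$ in case (iii).
\end{proof}

\end{document}
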